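\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\elle}[1]{\mathcal{L}(#1)}
\newcommand{\sa}[1]{\mathcal{L}_s(#1)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
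\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\de}{\,{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Many-copy nonlocality and tensor-stable positivity]{Many-copy nonlocality, tensor-stable positivity and an extremal covariant observable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every finite dimensional entangled state has a tensor power violating a Bell inequality with two outcomes on one side if and only if every tensor-stable positive map is completely positive or completely copositive. Both statements are equivalent to a rigidity property of an extremal covariant POVM, and the first one is false when one party holds a free group factor.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A collection of quantum observables behaves classically when all its members can be read off from a single positive operator valued measure (POVM). In a problem with a compact symmetry this POVM can be chosen covariant, and one is led to the extremal covariant POVMs, which were characterized in \cite{CHPT08}. The best known instance is Werner's local model for an entangled state \cite{Werner89}, whose hidden variable is the outcome of an extremal ${\rm U}(d)$-covariant POVM on projective space.

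Such a model describes one copy of the system, and it may break down when several copies are measured together. It is a long-standing question whether this always happens, that is, whether \emph{every entangled state has a Bell nonlocal tensor power} \cite{Peres96,BBDS26}. Palazuelos found the first local states with a nonlocal tensor power \cite{Palazuelos12}. The answer is affirmative for states useful for teleportation \cite{CABV13} and, by a recent theorem of Barizien, Brunner, Donnadieu and Sekatski, for all distillable states, with two outcomes per party \cite{BBDS26}. The question is open for bound entangled states. Its counterpart for observables asks whether \emph{every incompatible family of POVMs violates a multipartite Bell inequality}. Pl\'avala, G\"uhne and Quintino proved this for qubits \cite{PGQ24}.

A third problem comes from the theory of positive maps. A map is tensor-stable positive if all its tensor powers are positive, and M\"uller-Hermes, Reeb and Wolf asked whether \emph{every tensor-stable positive map is completely positive or completely copositive} \cite{MRW16}. They proved it for qubits, and this case is used in \cite{PGQ24}. They also showed that a counterexample would give bound entangled states with nonpositive partial transpose. Such states have now been found by Faisal \cite{Faisal26}, but the problem itself remains open \cite{DBH26}. A version for general cones is studied in \cite{AMH21}.

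In this work we show that the first problem, posed for Bell tests in which one party has two outcomes, is equivalent to the third (Theorem~\ref{th:main}). The third problem is also equivalent to the conjunction of the first two, with no restriction on the outcomes. So if tensor-stable positive maps are trivial, then all entangled states, bound entangled ones included, are many-copy nonlocal, and all incompatible POVMs lead to nonlocality. If a single nontrivial map exists, then in every large dimension there is an interval of entangled Werner states none of whose tensor powers can be steered by two-outcome measurements (Theorem~\ref{th:werner}). We do not decide which alternative holds. We do prove, with no hypothesis, that an entangled state with such tensor powers exists when the matrix algebra of one party is replaced by a free group factor (Theorem~\ref{th:free}).

The paper is organized as follows. Section~\ref{Basic} contains the definitions and the connection with extremal covariant POVMs. In Section~\ref{Structure} we show that local models for all tensor powers of an entangled state produce a nontrivial tensor-stable positive map. The method is to hide a fixed measurement at a random position among many copies, and it is used twice. Section~\ref{Construction} contains the converse construction and the main results. There we turn effects in tensor powers of a free group factor into classical response functions, and use a tensor-stable positive map to carry matrix effects into that factor.

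\section{Basic definitions}\label{Basic}

Hilbert spaces are complex and, unless otherwise stated, finite dimensional. Scalar products are linear in the second entry. We write $\elle{\hh}$ for the bounded operators on $\hh$, $\sa{\hh}$ for the selfadjoint ones, and $\theta(X)=X^T$ for the transposition. An \emph{effect} is an operator $F$ with $0\leq F\leq I$. A positive operator on a tensor product of any number of spaces is \emph{separable} if it is a sum of products of positive operators, and \emph{entangled} otherwise.

For a linear map $\Phi:\elle{\hh}\to\elle{\hh}$, we denote by $\Tr\Phi$ its trace as an endomorphism. If $\Phi(X)=\sum_j K_jXK_j^*$ is completely positive, then
\begin{equation}\label{eq:trace}
\Tr\Phi=\sum\nolimits_j|\tr K_j|^2\geq 0 .
\end{equation}
A map is \emph{entanglement breaking} if it has the form $X\mapsto\sum_j\tr(G_jX)\tau_j$ with $G_j,\tau_j\geq0$.

\begin{definition}
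A linear map $P:\elle{\hh}\to\elle{\kk}$ is \emph{tensor-stable positive} if $P^{\otimes n}$ is positive for every $n$. It is \emph{trivial} if $P$ or $\theta\circ P$ is completely positive.
\end{definition}

A \emph{family of POVMs} $(\A_y)_{y\in Y}$ always has a finite set $Y$ of settings and a finite set $O$ of outcomes. It is \emph{compatible} if there is a POVM $(G_f)$, indexed by the functions $f:Y\to O$, such that $\A_y(b)=\sum_{f(y)=b}G_f$. Let $\cc_{Y,O}\subset\R^{Y\times O}$ be the cone of nonnegative arrays $p(y,b)$ for which $\sum_bp(y,b)$ does not depend on $y$. It is generated by the deterministic arrays $\delta_{b,f(y)}$. The outcome probabilities of a Bell test are \emph{local} if they form a convex combination of products of deterministic arrays, with one factor for each party.

\begin{definition}
A state on $\hh\otimes\kk$ is \emph{nonlocal} if some pair of families of POVMs on $\hh$ and $\kk$ gives probabilities which are not local. The test is \emph{semi-binary} if the POVMs on $\hh$ have two outcomes. A family of POVMs on $\hh$ is \emph{multipartite nonlocal} if, for some $k$ and some state on $\hh^{\otimes k}$, the probabilities obtained when all $k$ parties use this family are not local.
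\end{definition}

\begin{definition}\label{def:classical}
A positive map $\Lambda:\elle{\hh}\to\elle{\kk}$ is \emph{binary classical} if, for every finite set of effects $F$ on $\hh$, there are finitely many operators $\tau_\lambda\geq0$ and numbers $q_F(\lambda)\in[0,1]$ such that
\[
\Lambda(I)=\sum\nolimits_\lambda\tau_\lambda,\qquad \Lambda(F)=\sum\nolimits_\lambda q_F(\lambda)\tau_\lambda .
\]
\end{definition}

For a unital map, this says that $\Lambda$ breaks the incompatibility of two-outcome POVMs in the sense of \cite{HKRS15}. For the map $\Lambda(F)=\tr_\hh[\rho(F\otimes I)]$, it says that the state $\rho$ has a local hidden state model for two-outcome measurements on $\hh$. In this case $\rho$ is local in all semi-binary tests, because the second party can respond by measuring $\tau_\lambda/\tr\tau_\lambda$.

\begin{example}\label{ex:covariant}
Let ${\rm U}(d)$, $d\geq2$, act on $\C^d$ and on the space $\Omega$ of rank one projections $\varphi$, with invariant probability measure $\mu$. For $s<d$, the formula
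\[
\E_s(X)=\frac{d}{d-s}\int_X(I-s\varphi)\de\mu(\varphi)
\]
defines a normalized covariant operator valued measure, which is positive exactly when $s\leq1$. The covariant POVMs on $\Omega$ correspond to the normalized positive operators commuting with the stabilizer ${\rm U}(1)\times{\rm U}(d-1)$ (see \cite{CHPT08}), so they form a segment. Its extreme points are $\E_1$ and the limit $s\to-\infty$, which is the POVM in Werner's model.

Using $\int\tr(M\varphi)\varphi\de\mu=(\tr(M)I+M)/(d^2+d)$, we get
\begin{equation}\label{eq:W}
\int_\Omega\varphi\,\tr(M\E_s({\rm d}\varphi))=W_t(M):=\frac{\tr(M)I-tM}{d-t},\qquad t=\frac{s}{d+1-s}.
\end{equation}
The extremal POVM $\E_1$ corresponds to $t=1/d$. For $1/d<t<d$ we have $\Tr W_t<0$, so $W_t$ is not completely positive, and in particular not entanglement breaking. For $0\leq t\leq1$, let
\[
\rho_t=\frac{I-tV}{d(d-t)}
\]
be the Werner state, where $V$ is the flip on $\C^d\otimes\C^d$. Then $\tr_1[\rho_t(M\otimes I)]=W_t(M)/d$. Hence $\rho_t$ is entangled for $t>1/d$, and $W_t\circ\theta$ is unital and completely positive.
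\end{example}

By the \emph{barycenter} of a signed measure on $\Omega^n$ we mean the integral of $\varphi_1\otimes\dots\otimes\varphi_n$. We say that $\E_1$ is \emph{rigid} if every step beyond it can be detected from barycenters. Precisely, for each $s\in(1,d)$ there should be an $n$ and a state $T$ on $(\C^d)^{\otimes n}$ such that no probability measure has the same barycenter as $\tr(T\E_s^{\otimes n}(\cdot))$. By \eqref{eq:W}, this means that $W_t^{\otimes n}(T)$ is not a separable state.

\section{Structure of local models on many copies}\label{Structure}

\subsection{Preliminaries and notations}

By a \emph{cone} we mean a closed convex cone $\cc$, containing no line, in a finite dimensional real vector space $\mathcal V$. Let $\cc^{\otimes k}$ be the set of finite sums of products $c_1\otimes\dots\otimes c_k$ with $c_i\in\cc$. It has a compact base, so it is closed, and the same holds for products of different cones. Following \cite{MZ10,AMH21}, we call a linear map $\Lambda:\sa{\hh}\to\mathcal V$ \emph{$\cc$-annihilating} if $\Lambda^{\otimes k}(F)\in\cc^{\otimes k}$ for all $k$ and all $F\geq0$ on $\hh^{\otimes k}$.

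For the cone of positive operators the next lemma is due to \cite{MRW16}, and the argument for a general cone is the same.

\begin{lemma}\label{lem:separation}
Suppose that every tensor-stable positive map is trivial. Then every $\cc$-annihilating map has the form $\Lambda(X)=\sum_j\tr(G_jX)c_j$ with $G_j\geq0$ and $c_j\in\cc$.
\end{lemma}

\begin{proof}
The maps of this form constitute a closed convex cone. If $\Lambda$ lies outside it, separation gives a linear map $Q:\mathcal V\to\sa{\hh}$ such that $\Tr(Q\circ\Lambda)<0$ and $\tr(GQ(c))\geq0$ for all $G\geq0$ and $c\in\cc$. Thus $Q(c)\geq0$ on $\cc$. Define
\[
P(X)=Q(\Lambda(X))\oplus Q(\Lambda(X))^T
\]
and extend it complex linearly. The map $c\mapsto Q(c)\oplus Q(c)^T$ is positive on $\cc$, so its $k$th tensor power is positive on $\cc^{\otimes k}$. Hence $P$ is tensor-stable positive. Both $P$ and $\theta\circ P$ have $Q\circ\Lambda$ as a direct summand, so by \eqref{eq:trace} neither is completely positive. This is a contradiction.
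\end{proof}

We also need the conditioning argument of Raghavendra and Tan \cite{RT12}, which Brand\~ao and Harrow applied to quantum states and to nonsignalling distributions \cite{BH16,BH17}. Let $\lambda,Z_1,\dots,Z_n$ be random variables with finite ranges. For a tuple $\bi$ of distinct indices, write $Z_\bi=(Z_i)_{i\in\bi}$. Once a tuple $\bj$ has been chosen, $p_\bi$ denotes the conditional distribution of $Z_\bi$ given $(\lambda,Z_\bj)$. Logarithms are natural.

\begin{lemma}\label{lem:conditioning}
Suppose that each $Z_i$ takes at most $e^L$ values, and let $k,R\geq1$ be integers with $kR\leq n$. There is an $r\leq k(R-1)$ with the following property. If $\bj$ and $\bi$ are disjoint tuples of lengths $r$ and $k$, chosen uniformly and independently of the other variables, then
\[
\Ex\,\Big\|p_\bi-\bigotimes\nolimits_{i\in\bi}p_i\Big\|_1\leq\sqrt{2kL/R}.
\]
\end{lemma}

\begin{proof}
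Let $h_r\in[0,L]$ be the average of the conditional entropy $H(Z_{i_{r+1}}|\lambda,Z_{i_1},\dots,Z_{i_r})$ over all orderings $(i_1,\dots,i_n)$. Conditioning decreases entropy, so $h_r$ is nonincreasing. Therefore $h_r-h_{r+k-1}\leq L/R$ for some $r\in\{0,k,\dots,k(R-1)\}$. By the chain rule, the average relative entropy of $p_\bi$ with respect to $\bigotimes_ip_i$ is
\[
kh_r-(h_r+\dots+h_{r+k-1})\leq kL/R .
\]
The claim follows from the inequalities of Pinsker and Jensen.
\end{proof}

\subsection{First reduction}

\begin{proposition}\label{prop:steering}
Let $\Lambda:\elle{\hh}\to\elle{\kk}$ be a map all of whose tensor powers are binary classical. Then $\Lambda^{\otimes k}(F)$ is separable for every $k$ and every $F\geq0$.
\end{proposition}

\begin{proof}
We may assume that $\tr\Lambda(I)=1$ and that $F$ is an effect. Let $n=kR$. For a tuple $\bi$ of $k$ distinct indices, let $F_\bi$ be the effect on $\hh^{\otimes n}$ acting as $F$ on the copies $\bi$ and as the identity elsewhere. Apply Definition~\ref{def:classical} to $\Lambda^{\otimes n}$ and these effects. Give $\lambda$ the probability $\tr\tau_\lambda$, and put $\sigma^\lambda=\tau_\lambda/\tr\tau_\lambda$. Tracing out the copies outside $\bi$, we obtain
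\begin{equation}\label{eq:marginal}
\Lambda^{\otimes k}(F)=\Ex\big[q_{F_\bi}(\lambda)\,\sigma^\lambda_\bi\big]\qquad\text{for every }\bi,
\end{equation}
where a subscript on a state denotes a marginal.

Fix an informationally complete POVM on $\kk$ with $e^L$ outcomes. Measure it on each factor of $\sigma^\lambda$, and call the outcomes $Z_1,\dots,Z_n$. Choose $\bj$ and $\bi$ as in Lemma~\ref{lem:conditioning}, and let $\pi$ be the state of the copies outside $\bj$ conditioned on $(\lambda,Z_\bj)$. The average of $\pi_\bi$ over $Z_\bj$ is $\sigma^\lambda_\bi$, so we may replace $\sigma^\lambda_\bi$ by $\pi_\bi$ in \eqref{eq:marginal}.

The outcome distributions of $\pi_\bi$ and $\bigotimes_{i\in\bi}\pi_i$ are $p_\bi$ and $\bigotimes_{i\in\bi}p_i$. The $k$-fold product of our POVM is informationally complete. Hence there is a constant $C$, independent of $R$, such that
\[
\Big\|\Lambda^{\otimes k}(F)-\Ex\Big[q_{F_\bi}(\lambda)\bigotimes\nolimits_{i\in\bi}\pi_i\Big]\Big\|_1\leq C\sqrt{2kL/R},
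\]
where the expectation now includes $\bi$ and $\bj$. This expectation is a separable operator. Let $R\to\infty$.
\end{proof}

\subsection{Second reduction}

\begin{proposition}\label{prop:bell}
Let $\rho$ be a state on $\hh\otimes\kk$ all of whose tensor powers are local in semi-binary tests. Let $(\B_y)_{y\in Y}$ be a family of POVMs on $\kk$ with outcome set $O$. Then the map $\Lambda:\sa{\hh}\to\R^{Y\times O}$ given by
\[
\Lambda(X)(y,b)=\tr[\rho(X\otimes\B_y(b))]
\]
is $\cc_{Y,O}$-annihilating.
\end{proposition}

\begin{proof}
Fix an effect $F$ on $\hh^{\otimes k}$ and let $n>kR$. Consider the following test on $\rho^{\otimes n}$. The first party has a tuple $\bi$ as setting and measures $(F_\bi,I-F_\bi)$. The second party has a setting $(y_1,\dots,y_n)\in Y^n$ and measures $\B_{y_1}\otimes\dots\otimes\B_{y_n}$.

Take a local model for this test. Let $\lambda$ be its hidden variable, and let $a_\bi(\lambda)\in[0,1]$ be the probability of the outcome $F_\bi$. Choose $y_1,\dots,y_n$ uniformly and independently of each other and of $\lambda$. Let $b_1,\dots,b_n$ be the responses of the second party in the model, and put $Z_i=(y_i,b_i)$. For any disjoint $\bi$ and $\bj$ we have
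\begin{equation}\label{eq:bellmarginal}
|Y|^{-k}\Lambda^{\otimes k}(F)=\Ex[a_\bi(\lambda)\,p_\bi].
\end{equation}
Choose $r$, $\bj$ and $\bi$ as in Lemma~\ref{lem:conditioning}, with $e^L=|Y||O|$.

The distribution $p_i$ need not belong to $\cc_{Y,O}$, since $b_\bj$ can carry information about $y_i$. However, the settings outside $\bj$ are independent and uniform given $(\lambda,y_\bj)$, and $b_\bj$ takes at most $|O|^r$ values. Subadditivity of entropy therefore gives
\[
\sum_{i\notin\bj}\big(\log|Y|-H(y_i|\lambda,Z_\bj)\big)\leq r\log|O| .
\]
Let $p_i'\in\cc_{Y,O}$ be a probability distribution with uniform marginal on $Y$ and with the same conditional distributions of $b$ given $y$ as $p_i$. By Pinsker's inequality,
\[
\Ex\no{p_i-p_i'}_1\leq\Big(\frac{2r\log|O|}{n-r}\Big)^{1/2}
\]
for a uniformly chosen $i\notin\bj$.

Average \eqref{eq:bellmarginal} over $\bi$ and $\bj$, and replace $p_\bi$ by $\bigotimes_{i\in\bi}p_i'$. It follows that the distance of $|Y|^{-k}\Lambda^{\otimes k}(F)$ from $\cc_{Y,O}^{\otimes k}$ is at most
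\[
\sqrt{2kL/R}+k\Big(\frac{2kR\log|O|}{n-kR}\Big)^{1/2}.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{corollary}\label{cor:forward}
Suppose that every tensor-stable positive map is trivial. Then
\begin{itemize}
\item[(i)] every map whose tensor powers are all binary classical is entanglement breaking;
\item[(ii)] every incompatible family of POVMs is multipartite nonlocal;
\item[(iii)] every entangled state has a tensor power which is nonlocal in a semi-binary test.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Combine Proposition~\ref{prop:steering} with Lemma~\ref{lem:separation} for the cone of positive operators.

(ii) If $(\A_y)$ is not multipartite nonlocal, the map $X\mapsto(\tr[X\A_y(b)])_{y,b}$ is $\cc_{Y,O}$-annihilating. Apply Lemma~\ref{lem:separation} and expand each $c_j$ in deterministic arrays. This gives $\A_y(b)=\sum_{f(y)=b}G_f$ with $G_f\geq0$, so the family is compatible.

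(iii) Suppose that all tensor powers of $\rho$ are local in semi-binary tests, and put $\Psi(F)=\tr_\kk[\rho(I\otimes F)]$. Fix $m$ and a family $(\B_y)$ of POVMs on $\kk^{\otimes m}$. Proposition~\ref{prop:bell} applies to the state $\rho^{\otimes m}$. As in (ii), Lemma~\ref{lem:separation} then gives operators $G_f\geq0$ such that
\[
\Psi^{\otimes m}(\B_y(b))=\sum\nolimits_{f(y)=b}G_f .
\]
In particular, $\Psi^{\otimes m}$ is binary classical. This holds for every $m$, so by (i) we have $\Psi(F)=\sum_j\tr(G_j'F)\tau_j$ with $G_j',\tau_j\geq0$. Thus $\rho=\sum_j\tau_j\otimes G_j'$ is separable.
\end{proof}

\section{Construction of local models}\label{Construction}

\subsection{Random signs}

Fix $d\geq2$ and put $N=d^2-1$. Let $X_1,\dots,X_N$ be a basis of the traceless selfadjoint operators on $\C^d$ with $\tr(X_jX_k)=\delta_{jk}$. Then $\sum_jX_j^2=(d-d^{-1})I$.

\begin{lemma}\label{lem:signs}
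There is a random vector $\eps\in\{-1,1\}^N$ such that
\begin{itemize}
\item[(i)] $\eps$ and $-\eps$ have the same distribution;
\item[(ii)] the moments of $\eps$ up to order four are those of independent uniform signs;
\item[(iii)] $\|\sum_j\eps_jX_j\|\leq10\sqrt d$ for every value of $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, some distribution satisfying (ii) has at most $(N+1)^4=d^8$ atoms. Multiplying all atoms coordinatewise by one vector $\eta\in\{-1,1\}^N$ preserves (ii). Choose $\eta$ uniformly at random.

For a unit vector $v$ we have $\sum_j\ip{v}{X_jv}^2\leq1$. By Hoeffding's inequality, for each atom $\eps$ the event $|\sum_j\eta_j\eps_j\ip{v}{X_jv}|>5\sqrt d$ has probability at most $2e^{-25d/2}$. The unit sphere of $\C^d$ has a $1/4$-net with at most $81^d$ points, and the norm of a selfadjoint operator is at most twice the largest modulus of its quadratic form on this net. Since $2d^8\,81^de^{-25d/2}<1$, some $\eta$ gives (iii). Finally, multiply $\eps$ by an independent uniform sign.
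\end{proof}

From now on $\eps$ has this distribution and $\Ex$ denotes the corresponding finite average. Our hidden states will be
\[
\sigma(\eps)=\frac1d\Big(I-\frac1{10\sqrt d}\sum_{j=1}^N\eps_jX_j\Big).
\]
They are states by (iii).

The next lemma is the truncation argument of Haagerup and Musat for the noncommutative Khintchine inequality \cite{HM07}. We need it with operator bounds on the second moments, so we include the proof.

\begin{lemma}\label{lem:truncation}
Let $\beta_1,\dots,\beta_N$ be elements of a $C^*$-algebra. Put $R=\sum_j\beta_j\beta_j^*$ and $C=\sum_j\beta_j^*\beta_j$, and suppose that $\no{R},\no{C}\leq\gamma^2$ with $\gamma>0$. Then there is an odd function $B(\eps)$ with values in the algebra such that
\[
\Ex\,\eps_jB=\beta_j,\qquad\no{B}\leq2\gamma,\qquad\Ex\,BB^*\leq4R,\qquad\Ex\,B^*B\leq4C .
\]
\end{lemma}

\begin{proof}
Let $S=\sum_j\eps_j\beta_j$. By Lemma~\ref{lem:signs}(ii),
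\[
\Ex(S^*S)^2=C^2+\sum_{j\neq k}\big(\beta_j^*\beta_k\beta_k^*\beta_j+\beta_j^*\beta_k\beta_j^*\beta_k\big).
\]
The inequality $a^*b+b^*a\leq a^*a+b^*b$, with $a=\beta_k^*\beta_j$ and $b=a^*$, bounds the sum of the second terms by the sum of the first ones. Hence
\[
\Ex(S^*S)^2\leq C^2+2\sum\nolimits_j\beta_j^*R\beta_j\leq3\gamma^2C .
\]
In the same way, $\Ex(SS^*)^2\leq3\gamma^2R$.

Let $B_0=Sf(|S|)$, where $f(x)=\min(1,\gamma/x)$. This is an odd function of $\eps$ with $\no{B_0}\leq\gamma$, $\Ex B_0^*B_0\leq C$ and $\Ex B_0B_0^*\leq R$. Put $\beta_j'=\beta_j-\Ex\,\eps_jB_0=\Ex\,\eps_j(S-B_0)$. By Bessel's inequality and the bound $(x-\gamma)_+\leq x^2/(4\gamma)$,
\[
\sum\nolimits_j\beta_j'^*\beta_j'\leq\Ex(|S|-\gamma)_+^2\leq\frac{\Ex(S^*S)^2}{16\gamma^2}\leq\frac C4 .
\]
Likewise $\sum_j\beta_j'\beta_j'^*\leq\Ex(|S^*|-\gamma)_+^2\leq R/4$.

Repeat the construction with $\beta_j'$ and $\gamma/2$, and so on. We get odd functions $B_m$ with $\no{B_m}\leq2^{-m}\gamma$, $\Ex B_m^*B_m\leq4^{-m}C$ and $\Ex B_mB_m^*\leq4^{-m}R$. Their sum $B$ has the first two required properties. For the other two, represent the algebra faithfully and apply the triangle inequality in $L^2$ to $\sum_mB_mv$ and $\sum_mB_m^*v$ for each vector $v$.
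\end{proof}

\subsection{Effects in a free group factor}

Let $\ff=\C e_0\oplus\bigoplus_{m\geq1}(\C^N)^{\otimes m}$ be the infinite dimensional full Fock space, with vacuum $e_0$ and with the standard basis $e_1,\dots,e_N$ of $\C^N$. The left and right creation operators $\ell_j\xi=e_j\otimes\xi$ and $r_j\xi=\xi\otimes e_j$ form two families of isometries with orthogonal ranges. Put
\[
s_j=\ell_j+\ell_j^*,\qquad s_j'=r_j+r_j^* .
\]
Each $s_j$ commutes with each $s_k'$. Let $\mm$ be the commutant of $s_1',\dots,s_N'$. It is isomorphic to the von Neumann algebra of the free group on $N$ generators \cite{VDN92}, although we do not use this fact.

The following lemma replaces one copy of $\mm$ by a classical variable, with no error and in the presence of an arbitrary quantum system. This is what allows us to treat any number of copies with the same constant.

\begin{lemma}\label{lem:conversion}
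Let $\kk$ be a Hilbert space of any dimension, and let $M$ be an effect on $\kk\otimes\ff$ commuting with every $I\otimes s_j'$. For $j=0,\dots,N$, define $J_jv=v\otimes e_j$ and $M_j=J_0^*MJ_j$. Then there are effects $q(\eps)$ on $\kk$ such that
\[
\Ex\,q=M_0,\qquad\Ex\,\eps_jq=\frac{M_j}{61}\quad(j=1,\dots,N).
\]
Moreover, $q(\eps)$ commutes with every selfadjoint $K\in\elle{\kk}$ for which $K\otimes I$ commutes with $M$.
\end{lemma}

\begin{proof}
We omit identity factors, and sums run over $j\geq1$. For $j\geq 1$ the operator $M_j=J_0^*Ms_j'J_0$ is selfadjoint. Since $J_0J_0^*+\sum_jJ_jJ_j^*\leq I$ and $M^2\leq M$, we have
\begin{equation}\label{eq:bessel}
\sum\nolimits_jM_j^2\leq M_0-M_0^2 .
\end{equation}
Let $p$ be the spectral projection of $M_0$ for the interval $[0,1/2]$, and let $p'=I-p$. Then
\[
p\leq2(I-M_0),\qquad p'\leq2M_0 .
\]
We construct three selfadjoint functions $D_1,D_2,D_3$ of $\eps$, each of mean zero, which account for the two diagonal blocks and for the off-diagonal part of $M_j$.

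Consider the polar decomposition $\xi:=M^{1/2}J_0=uM_0^{1/2}$, and put $\beta_j=\xi^*r_ju$. Since $M^{1/2}$ commutes with $s_j'$,
\[
M_j=\xi^*s_j'\xi=\beta_jM_0^{1/2}+M_0^{1/2}\beta_j^*,\qquad
\sum\nolimits_j\beta_j\beta_j^*\leq\xi^*\xi=M_0 .
\]
Writing $r_j=s_j'-r_j^*$, we also get $\beta_j=J_j^*M^{1/2}u-\xi^*r_j^*u$. The operator columns $(J_j^*)_j$ and $(r_j^*)_j$ are contractions, so $\|\sum_j\beta_j^*\beta_j\|\leq4$. Let $B$ be given by Lemma~\ref{lem:truncation} with $\gamma=2$. Then $\no B\leq4$ and $\Ex BB^*\leq4M_0$. Define
\[
D_1=p\big(BM_0^{1/2}+M_0^{1/2}B^*+BB^*-\Ex BB^*\big)p .
\]
The function $BB^*$ is even, so $\Ex\,\eps_jD_1=pM_jp$. The first three terms in the bracket add up to $(B+M_0^{1/2})(B+M_0^{1/2})^*-M_0$, which lies between $-M_0$ and $24I$. Therefore
\[
-5M_0\leq D_1\leq24p\leq48(I-M_0).
\]

Apply the same construction to $I-M$, with $p'$ in place of $p$, and change the sign of the result. This gives $D_2$ with
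\[
\Ex\,\eps_jD_2=p'M_jp',\qquad-48M_0\leq D_2\leq5(I-M_0).
\]

Finally, apply Lemma~\ref{lem:truncation} to the operators $pM_jp'$. By \eqref{eq:bessel} we can take $\gamma=1/2$. After multiplying the resulting function by $p$ on the left and by $p'$ on the right, we have an odd function $G=pGp'$ with
\[
\Ex\,\eps_jG=pM_jp',\quad\no G\leq1,\quad\Ex\,GG^*\leq4M_0,\quad\Ex\,G^*G\leq4(I-M_0).
\]
Define
\[
D_3=G+G^*+GG^*-G^*G-\Ex(GG^*-G^*G).
\]
Then $\Ex\,\eps_jD_3=pM_jp'+p'M_jp$. From $(G+p')(G+p')^*\geq0$ and $G^*G\leq p'$ we obtain
\[
D_3\geq-2p'-4M_0\geq-8M_0 .
\]
From $(p-G)^*(p-G)\geq0$ and $GG^*\leq p$ we obtain
\[
D_3\leq2p+4(I-M_0)\leq8(I-M_0).
\]

The sum $D=D_1+D_2+D_3$ satisfies $\Ex D=0$, $\Ex\,\eps_jD=M_j$ and $-61M_0\leq D\leq61(I-M_0)$. Hence $q=M_0+D/61$ has the required properties.

If $K$ is as in the statement, then $J_j$, $\xi$ and $u$ intertwine $K$ with $K\otimes I$, and so do their counterparts for $I-M$. Thus $K$ commutes with $M_j$, $p$ and $\beta_j$, and therefore with all the operators constructed from them.
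\end{proof}

Put $\delta=1/(610\sqrt d)$ and define $\Gamma:\mm\to\elle{\C^d}$ by
\begin{equation}\label{eq:Gamma}
\Gamma(M)=\frac1d\Big(\ip{e_0}{Me_0}I-\delta\sum_{j=1}^N\ip{e_0}{Me_j}X_j\Big).
\end{equation}
It is built from finitely many vector functionals, so $\Gamma^{\otimes n}$ is defined on the von Neumann algebra tensor product $\mm^{\otimes n}$.

\begin{theorem}\label{th:free}
For every $n$ and every effect $M\in\mm^{\otimes n}$, there is a function $q_M$ with values in $[0,1]$ such that
\begin{equation}\label{eq:model}
\Gamma^{\otimes n}(M)=\Ex\big[q_M(\eps^1,\dots,\eps^n)\,\sigma(\eps^1)\otimes\dots\otimes\sigma(\eps^n)\big],
\end{equation}
where $\eps^1,\dots,\eps^n$ are independent copies of $\eps$. For $M=I$ one can take $q_M=1$.

The formula $\omega(M\otimes X)=\tr[\Gamma(M)X]$ defines a normal state on $\mm\otimes\elle{\C^d}$, and all its tensor powers are local in semi-binary tests. If $d\geq1221^2$, then $\omega$ is entangled, that is, it lies outside the weak$^*$ closed convex hull of the product states.
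\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:conversion} to the last factor of $\ff^{\otimes n}$. For each value of $\eps^n$ we get an effect on $\ff^{\otimes(n-1)}$ which commutes with the operators $s_j'$ of all remaining factors, so the lemma applies again. After $n$ steps we have a function $q_M$ with values in $[0,1]$ such that
\[
\Ex\big[q_M\,\eps^1_{j_1}\cdots\eps^n_{j_n}\big]=61^{-|\{i:j_i\neq0\}|}\,\ip{e_0^{\otimes n}}{M(e_{j_1}\otimes\dots\otimes e_{j_n})}
\]
for all $j_1,\dots,j_n\in\{0,\dots,N\}$, where $\eps^i_0=1$. Expanding the product of the states $\sigma(\eps^i)$ gives \eqref{eq:model}. The assertion for $M=I$ follows from $\Ex\,\sigma(\eps)=I/d=\Gamma(I)$.

Let $L_X$ and $R_X$ be the left and right multiplications by $X$ on the Hilbert--Schmidt space $\elle{\C^d}$. We have
\[
\Big\|\sum\nolimits_js_j'\otimes R_{X_j}\Big\|\leq2\Big\|\sum\nolimits_jr_j\otimes R_{X_j}\Big\|=2\Big\|\sum\nolimits_jX_j^2\Big\|^{1/2}\leq2\sqrt d .
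\]
Hence $\Delta=I-\delta\sum_js_j'\otimes R_{X_j}$ is positive. It commutes with all $M\otimes L_X$, and
\[
\omega(M\otimes X)=\ip{v}{(M\otimes L_X)\Delta v},\qquad v=e_0\otimes I/\sqrt d .
\]
So $\omega$ is the vector state given by $\Delta^{1/2}v$. Equation~\eqref{eq:model} is a local hidden state model for $\omega^{\otimes n}$ and all two-outcome measurements in $\mm^{\otimes n}$.

Let $W=I+\frac12\sum_js_j\otimes X_j$. For a state $T$ on $\C^d$ we have $\sum_j\tr(TX_j)^2\leq1$, and thus $\|\sum_j\tr(TX_j)s_j\|\leq2$. Therefore every product state is nonnegative on $W$. On the other hand, $\Gamma(s_j)=-\delta X_j/d$, so
\[
\omega(W)=1-\frac{d^2-1}{1220\,d^{3/2}} .
\]
This is negative for $d\geq1221^2$.
\end{proof}

\begin{remark}
The use of free semicircular variables to control rows and columns at the same time goes back to Haagerup and Pisier \cite{HP93}. For another way in which free group algebras affect separability, see \cite{EB26}. Theorem~\ref{th:free} shows that the conclusion of Corollary~\ref{cor:forward}(iii) fails for general von Neumann algebras, even when the second party is finite dimensional.
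\end{remark}

\subsection{Werner states}

Throughout this subsection we assume that $P:\elle{\hh}\to\elle{\kk}$ is a nontrivial tensor-stable positive map. Let $\pp$ be the class of all finite sums
\[
\sum\nolimits_i\Theta_i\circ P\circ\Xi_i
\]
with $\Theta_i$ and $\Xi_i$ completely positive. The domain is a matrix algebra, while the range may act on a Hilbert space of any dimension.

Every tensor product of maps in $\pp$ is positive. The class $\pp$ is closed under positive combinations and under composition with completely positive maps on either side. Since $P(I)\neq0$, it contains all maps $M\mapsto\tr(GM)\tau$ with $G,\tau\geq0$. When the range is a fixed matrix algebra, $\pp$ is also closed under integrals, because a convex set in finite dimensions contains the barycenters of its probability measures.

The first step is a twirling argument of the kind used in \cite{MRW16}. We need its outcome to be uniform in the dimension.

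\begin{lemma}\label{lem:twirl}
There is a $t_0>0$ such that, for every $d$, the class $\pp$ contains the two maps
\[
M\mapsto\tr(M)I-t_0M,\qquad M\mapsto\tr(M)I-t_0M^T
\]
on $\elle{\C^d}$.
\end{lemma}

\begin{proof}
Let $(f_a)$ be an orthonormal basis of $\hh$. The Choi matrix of $P$ has a negative expectation in some vector $\sum_af_a\otimes Kf_a$, where $K:\hh\to\kk$. This expectation equals $\Tr Q$ for the map $Q=K^*P(\cdot)K\in\pp$. Put $\alpha=-\Tr Q>0$ and $\beta=\tr Q(I)$. Since $Q$ is positive and nonzero, $\beta>0$.

For $d\geq\max(2,\dim\hh)$, regard $\hh$ as a subspace of $\C^d$, and extend $Q$ to $\elle{\C^d}$ by first compressing its argument to $\hh$. This does not change $\alpha$ or $\beta$. Neither does averaging $U^*Q(U\cdot U^*)U$ over ${\rm U}(d)$. The average has the form $M\mapsto a\tr(M)I-bM$, where
\[
ad-bd^2=-\alpha,\qquad ad^2-bd=\beta .
\]
It follows that $a>0$ and
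\[
\frac ba=\frac{\alpha d+\beta}{\beta d+\alpha}\geq\min\Big(\frac\alpha\beta,\frac\beta\alpha\Big).
\]
By adding a multiple of $\tr(M)I$, we get the first map for every positive $t_0$ up to this minimum. Smaller values of $d$ follow by compression.

The map $P\circ\theta$ is also positive and not completely positive, so the same construction applies to it. We have $\theta\circ\Xi=\Xi'\circ\theta$ with $\Xi'=\theta\circ\Xi\circ\theta$ completely positive. Hence the resulting map, composed with $\theta$, belongs to $\pp$. This gives the second map for all sufficiently small $t_0$.
\end{proof}

\begin{lemma}\label{lem:embedding}
Let $\kappa_0=(1+2/t_0)^{-1/2}$. For every $d\geq2$ and $0\leq\kappa\leq\kappa_0$, the class $\pp$ contains the unital map $A_\kappa:\elle{\C^d}\to\mm$ given by
\[
A_\kappa(M)=\frac1d\Big(\tr(M)I+\frac\kappa2\sum_{j=1}^N\tr(MX_j)s_j\Big).
\]
\end{lemma}

\begin{proof}
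It suffices to compute with selfadjoint $M$. Let $\mathfrak h$ be the Hilbert--Schmidt space $\elle{\C^d}$, let $g$ be a standard complex Gaussian vector in $\C^d$, and put
\[
v_g=1\oplus(\kb gg-I)\in\C\oplus\mathfrak h .
\]
The first three joint cumulants of the quadratic forms $\ip g{Mg}$, $\ip g{Xg}$, $\ip g{X'g}$ are $\tr M$, $\tr(MX)$ and $\tr(MXX')+\tr(MX'X)$. Therefore the average over $g$ of $\ip g{Mg}\kb{v_g}{v_g}$ is
\[
\begin{pmatrix}\tr M&\langle M|\\ |M\rangle&\tr(M)I+L_M+R_M\end{pmatrix}.
\]
As a function of $M$, this belongs to $\pp$.

Under the identification $\mathfrak h=\C^d\otimes\C^d$ we have $L_M=M\otimes I$ and $R_M=I\otimes M^T$. By Lemma~\ref{lem:twirl}, the map $M\mapsto2t_0^{-1}\tr(M)I-L_M-R_M$ belongs to $\pp$. Adding it to the lower right corner, we see that $\pp$ contains
\[
\Phi(M)=\begin{pmatrix}\tr M&\langle M|\\ |M\rangle&\kappa_0^{-2}\tr(M)I\end{pmatrix}.
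\]

Define $K:\ff\to(\C\oplus\mathfrak h)\otimes\ff$ by $K\xi=(1\oplus0)\otimes\xi+\kappa\sum_j(0\oplus X_j)\otimes\ell_j^*\xi$. Then
\[
K^*(\Phi(M)\otimes I)K=\tr(M)(I+\Pi)+\kappa\sum\nolimits_j\tr(MX_j)s_j,
\]
where $\Pi=(\kappa/\kappa_0)^2\sum_j\ell_j\ell_j^*\leq I$. Adding $\tr(M)(I-\Pi)$ and dividing by $2d$ gives $A_\kappa(M)$.
\end{proof}

\begin{theorem}\label{th:werner}
Suppose that a nontrivial tensor-stable positive map exists. Then there is a $c\in(0,1)$ such that the following hold for all $d\geq2$, $0\leq t\leq c/\sqrt d$ and $n\geq1$.
\begin{itemize}
\item[(i)] The map $W_t^{\otimes n}$ is binary classical.
\item[(ii)] The map $W_t^{\otimes n}$ sends every state to a separable state.
\item[(iii)] The state $\rho_t^{\otimes n}$ is local in all semi-binary tests.
\end{itemize}
For $d>c^{-2}$ this range contains the entangled Werner states with $1/d<t\leq c/\sqrt d$.
\end{theorem}

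\begin{proof}
Let $M^\circ=M-\tr(M)I/d=\sum_j\tr(MX_j)X_j$. From \eqref{eq:Gamma} and \eqref{eq:W},
\[
d\,\Gamma(A_\kappa(M))=\frac{\tr M}dI-\frac{\kappa}{1220\,d^{3/2}}M^\circ,\qquad
W_t(M)=\frac{\tr M}dI-\frac t{d-t}M^\circ .
\]
Take $c=\kappa_0/2440$. If $t\leq c/\sqrt d$, then $t/(d-t)\leq2t/d\leq\kappa_0/(1220\,d^{3/2})$. Hence $W_t=d\,\Gamma\circ A_\kappa$ for some $\kappa\in[0,\kappa_0]$.

By Lemma~\ref{lem:embedding}, $A_\kappa^{\otimes n}$ is positive and unital, so it maps every effect $F$ on $(\C^d)^{\otimes n}$ to an effect in $\mm^{\otimes n}$. Theorem~\ref{th:free} now gives
\[
W_t^{\otimes n}(F)=d^n\,\Ex\big[q(\eps^1,\dots,\eps^n)\,\sigma(\eps^1)\otimes\dots\otimes\sigma(\eps^n)\big],
\]
where $0\leq q\leq1$, and $q=1$ for $F=I$. Only $q$ depends on $F$. This proves (i) and (ii), and (iii) follows from (i) and Example~\ref{ex:covariant}.
\end{proof}

\subsection{The equivalence}

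We can now put the two directions together. All Hilbert spaces are again finite dimensional.

\begin{theorem}\label{th:main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] Every tensor-stable positive map is completely positive or completely copositive.
\item[(b)] Every entangled bipartite state has a tensor power which is nonlocal in a semi-binary test.
\item[(c)] Every entangled bipartite state has a nonlocal tensor power, and every incompatible family of POVMs is multipartite nonlocal.
\item[(d)] Every unital completely positive map whose tensor powers all break the incompatibility of two-outcome POVMs is entanglement breaking.
\item[(e)] The extremal covariant POVM $\E_1$ is rigid in every dimension.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). Then (b), (c) and (d) follow from Corollary~\ref{cor:forward}. If $\E_1$ is not rigid, then some $W_t$ with $1/d<t<d$ is annihilating for the cone of positive operators. By Lemma~\ref{lem:separation} it is entanglement breaking, contrary to Example~\ref{ex:covariant}. So (e) holds as well.

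Assume that (a) fails. Choose $d$ and $t$ with $1/d<t\leq c/\sqrt d$ as in Theorem~\ref{th:werner}. Part (iii) of that theorem contradicts (b). Part (i) shows that $W_t\circ\theta$ contradicts (d), since the transpose of an effect is an effect. Part (ii) contradicts (e), with $s=t(d+1)/(1+t)\in(1,d)$.

It remains to show that (c) fails. This is clear if all tensor powers of $\rho_t$ are local. Otherwise, let $(\B_y)$ be the family of the second party in a test in which $\rho_t^{\otimes m}$ is nonlocal. Consider the POVMs
\[
\A_y(b)=W_t^{\otimes m}(\B_y(b))=d^m\tr_2[\rho_t^{\otimes m}(I\otimes\B_y(b))].
\]
They are incompatible. Indeed, a joint POVM $(G_f)$ would give the hidden states $d^{-m}G_f$, and hence a local model for the test (compare \cite{UBGP15}).

The map $W_t$ is selfadjoint for the Hilbert--Schmidt scalar product. So $k$ parties measuring $(\A_y)$ on a state $T$ obtain the same probabilities as $k$ parties measuring $(\B_y)$ on $W_t^{\otimes mk}(T)$. The latter state is separable by Theorem~\ref{th:werner}(ii), and the probabilities are local. Thus $(\A_y)$ is incompatible but not multipartite nonlocal.
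\end{proof}

\begin{corollary}
An entangled state whose tensor powers are all local, or an incompatible family of POVMs which is not multipartite nonlocal, exists if and only if a nontrivial tensor-stable positive map exists. If (b) fails for one state, then it fails for an interval of Werner states in every sufficiently large dimension.
\end{corollary}

\begin{proof}
The first claim is the equivalence of (a) and (c). For the second, combine the equivalence of (a) and (b) with Theorem~\ref{th:werner}.
\end{proof}

\begin{remark}
The restriction to two outcomes on one side strengthens Corollary~\ref{cor:forward}(iii), but it is a limitation of Theorems~\ref{th:free} and~\ref{th:werner}. Lemma~\ref{lem:conversion} treats one effect at a time, and the response functions it assigns to the effects of a larger POVM need not sum to one. We therefore do not know whether either half of (c) implies (a) on its own.
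\end{remark}

\end{document}
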